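\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\B{\mathbb{B}}
\def\one{\mathbf{1}}

\newtheorem{Def}{Definition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\noindent
{\LARGE \bf Melting of ordered states and size-independent ergodicity breaking in expanding coupled maps}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\small Simulations of $N$ globally coupled doubling maps display asymmetric states, with order parameter of size $1/N$, above a coupling threshold that seems to stay inside the expanding regime as $N$ grows. We prove that order on this scale cannot persist in large systems. For every coupling in the expanding regime, almost every trajectory infinitely often reaches configurations with discrepancy $N^{\beta-o(1)}$, for an explicit $\beta>0$. Invariant sets of positive measure on which the instantaneous order parameters are $O(1/N)$ can therefore exist only within distance $O(1/\sqrt{\log N})$ of the end of the expanding regime. The proof is a growth argument in high dimension that works for arbitrarily weak expansion. In the opposite direction, we show that the conjectured breaking of ergodicity does occur for every $N\geq 2$ after an arbitrarily small change of the interaction, with a threshold independent of $N$ and exponentially many asymmetric components.}
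\end{abstract}

\section{Introduction}
A collective system that has gone through a phase transition keeps a permanent memory of its initial state. Whether deterministic chaotic units can produce this effect has been a guiding question for coupled maps since \cite{BS88}. Positive answers are known for certain infinite lattices \cite{GM00,BK06} and for mean-field limits \cite{BKZ09,BL24}. In \cite{BK06,BKZ09,BL24}, the transition belongs to the infinite system, and the finite ones have a unique physical measure.

Finite systems may also lose ergodicity, see for instance \cite{KKN92}. The best studied expanding example is the family $F_{N,\epsilon}$ of $N$ doubling maps with the all-to-all elastic interaction of \cite{KY10}. These maps are expanding for $\epsilon\in[0,\frac12)$. They are conjectured to have a unique {\bf absolutely continuous invariant probability measure} (ACIM) at weak coupling, and several for $\epsilon$ close to $\frac12$, whenever $N\geq3$ \cite{SB16,F20}. The loss of ergodicity was proved analytically for $N=3,4$ \cite{F14,SB16,S18,FS20}, and by Fernandez with computer assistance up to $N=6$ \cite{F20}. In arbitrary dimension, Fernandez and Vernier \cite{FV22} proved it for maps of the simplex designed to imitate the coupled maps.

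The simulations in \cite{F20}, which go up to about 200 units, indicate two further features. The threshold for symmetry breaking seems to stay away from $\frac12$, and the order parameter of the asymmetric states is of size $1/N$. Can states of this kind exist at fixed coupling for arbitrarily many units? And can a system of this type break ergodicity, for every number of units, at a coupling strength that does not depend on that number?

We address the first question in Sections 3 and 4. The order parameters of all units are of size $1/N$ at a given instant precisely when the units are within a bounded number of spacings of an equally spaced configuration. Our main result (Theorem \ref{MELT}) says that this crystalline order melts. For fixed $\epsilon<\frac12$ and $N$ large, of either parity, almost every trajectory repeatedly departs from equal spacing by a power of $N$ spacings. Hence the threshold for the existence of an ordered ergodic component, symmetric or not, tends to $\frac12$.

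The answer to the second question is positive (Section 5, Theorem \ref{TRANS}). After adding an arbitrarily small step function to the interaction, which changes neither the symmetries nor the derivative, the conjecture holds for every $N\geq2$. Ergodicity is then broken on a coupling interval independent of $N$, with a macroscopic order parameter. If the individual maps have slope at least 11, uniqueness also holds on an interval independent of $N$.

We do not prove that $F_{N,\epsilon}$ has a unique ACIM for large $N$, and we do not settle the conjecture for the unperturbed interaction. These limits are discussed in Section 6. Two auxiliary statements are proved in the appendices.

\section{The coupled maps and their trapping domains}
Let $\T=\R/\Z$. We write $\{x\}$ for the fractional part of $x$ and $\|x\|$ for its distance to $\Z$. All systems in this paper are maps of $\T^N$ of the form
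\begin{equation}
(Fu)_i=d\,u_i+\frac{d\epsilon}{N}\sum_{j=1}^N G(u_j-u_i)\ \text{mod}\ 1,\quad 1\leq i\leq N.
\label{MAP}
\end{equation}
Here $d\geq2$ is an integer, and $G:\T\to\R$ is odd and has slope 1 outside a finite set ${\cal J}\not\ni0$ of jumps. The map $F_{N,\epsilon}$ corresponds to $d=2$ and $G=g$, where $g(x)=x$ for $|x|<\frac12$. The values of $G$ on $\cal J$ play no role.

The map $F$ commutes with the permutations of coordinates and with the sign flip $u\mapsto-u$. Its discontinuities lie in
\[
S=\{u\in\T^N:\ u_i-u_j\in{\cal J}\ \text{for some}\ i,j\}.
\]
A {\bf rotation} is a translation by a multiple of $\one=(1,\dots,1)$, and we have $F(u+\theta\one)=Fu+d\theta\one$. Outside $S$, the derivative of $F$ multiplies $\one$ by $d$ and the vectors orthogonal to $\one$ by
\[
\lambda=d(1-\epsilon).
\]
We always assume that $\epsilon\geq 0$ and $\lambda>1$. Images and pre-images of null sets are then null. We use the following theorem of Tsujii \cite{T01}: an expanding piecewise affine map with finitely many polyhedral atoms has finitely many ergodic ACIM, and their basins cover Lebesgue almost every point.

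\begin{Def}
A {\bf trapping domain} is a non-empty open set $U\subset\T^N$ which is invariant under rotations and satisfies $F(U\setminus S)\subset U$.
\end{Def}

The next statement, proved in Appendix A, reduces questions about invariant sets of positive measure to questions about open sets.

\begin{Lem}\label{OPEN}
Let $X\subset\T^N$ have positive Lebesgue measure. Assume that $F(X)\subset X$ and that every rotation preserves $X$ mod 0. Then $X$ contains a trapping domain, mod 0.
\end{Lem}

We identify subsets of $\R^N$ with their projections on $\T^N$, and cubes always have sides parallel to the axes. A convex set $W\subset\R^N$ is called {\bf $t$-regular} if $F^s(W)\cap S=\emptyset$ for $0\leq s<t$. In this case $F^t$ is affine on $W$, so that
\begin{equation}
F^tv=F^tw+\lambda^t(v-w)\quad\text{up to a rotation, for all}\ v,w\in W.
\label{AFFINE}
\end{equation}
If moreover $W$ lies in a trapping domain $U$, then so does $F^tw+\lambda^t(W-w)$.

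\section{Order parameter and discrepancy}
In this section and the next one, $F=F_{N,\epsilon}$. The order parameter in \cite{F20} is the modulus of the time average of $\{u_i-u_j\}-\frac12$ for a pair of units. Let
\[
\omega_i(u)=\sum_{j\neq i}\left(\{u_i-u_j\}-\tfrac12\right).
\]
We call $\omega_i/(N-1)$ the {\bf instantaneous order parameter} of unit $i$. Let also
\[
\Delta(u)=\sup_{J}\Big|\#\{i:u_i\in J\}-N|J|\Big|
\]
be the {\bf discrepancy} of $u$, where $J$ runs over the arcs of $\T$. This function is continuous on $\T^N$ and takes values in $[1,N]$.

Assume that the coordinates of $u$ are distinct, and let $k_i(u)$ be the rank of $u_i$ in $[0,1)$. A direct computation gives
\begin{equation}
Nu_i=k_i(u)+\omega_i(u)+\text{const},\qquad \sum_i\omega_i(u)=0.
\label{RANK}
\end{equation}
Thus $\omega_i$ is the displacement of unit $i$ from an equally spaced configuration, measured in spacings. Next, if $Nv_i=k_i+w_i+\text{const}$ mod $N$ for some permutation $(k_i)$ and some real $w_i$, then counting integers in an interval gives
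\begin{equation}
\Delta(v)\leq 1+\max_iw_i-\min_iw_i.
\label{OSC}
\end{equation}
Equality holds for $w=\omega(v)$, as is seen from the closed arc running from a unit with maximal $\omega_i$ to one with minimal $\omega_i$. This is a classical formula for the discrepancy, see \cite{N92}. In particular,
\begin{equation}
\max_i|\omega_i|\leq\Delta-1\leq2\max_i|\omega_i|.
\label{EQUIV}
\end{equation}
We say informally that configurations are {\bf ordered} when $\Delta$ is bounded independently of $N$. The following statement shows that strong coupling favours them.

\begin{Lem}\label{LYAP}
Let $\epsilon\in[0,\frac12]$ and assume that the coordinates of $2u$ are distinct. Then $\Delta(Fu)\leq\lambda\Delta(u)$. If $\epsilon=\frac12$ and $\Delta(u)<2$, then $\omega(Fu)=\omega(u)$.
\end{Lem}
\begin{proof}
We have $\{x\}+g(x)=\{2x\}$ for $x\notin\frac12\Z$, hence $\sum_jg(u_i-u_j)=\omega_i(2u)-\omega_i(u)$. Applying \eqref{RANK} to $2u$, we get
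\[
N(Fu)_i=k_i(2u)+(1-2\epsilon)\,\omega_i(2u)+2\epsilon\,\omega_i(u)+\text{const}\quad\text{mod}\ N.
\]
So $\Delta(Fu)\leq(1-2\epsilon)\Delta(2u)+2\epsilon\Delta(u)$ by \eqref{OSC}. Moreover $\Delta(2u)\leq2\Delta(u)$, because the pre-image of an arc under doubling consists of two arcs. Under the last assumptions, the formula shows that $Fu$ and $2u$ have the same cyclic order, and \eqref{RANK} gives $\omega(Fu)=\omega(u)$.
\end{proof}

At the non-expanding endpoint $\epsilon=\frac12$, the set $\{\Delta<2,\ \omega_1>0\}$ is therefore invariant mod 0 and asymmetric. On it, the order parameter of unit 1 is constant in time and takes all values in $(0,\frac1N)$. This is the scale measured in \cite{F20}, and we read those simulations as showing ordered trajectories. This interpretation is not used in any proof.

Ordered invariant sets also exist inside the expanding regime. We record a simple instance, proved in Appendix B, to show that the order of limits in the next section matters.

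\begin{Pro}\label{EVEN}
For every even $N$ and every $\epsilon<\frac12$ sufficiently close to $\frac12$, a set of trajectories of positive Lebesgue measure remains forever in $\{\Delta<2\}$.
\end{Pro}

\section{Melting of the ordered states}
\subsection{Result and principles of the proof}
\begin{Thm}\label{MELT}
Let $N\geq3$ and $\epsilon\in[0,\frac12)$, and set
\[
\alpha=\log_2\big(2(1-\epsilon)\big),\qquad \beta=\frac{\alpha}{1+2\alpha},\qquad R=N^{\beta}e^{-17\sqrt{\log N}}.
\]
For Lebesgue almost every $u\in\T^N$, we have $\Delta(F_{N,\epsilon}^tu)>R$ for infinitely many $t$. In particular, every ACIM gives positive mass to $\{\Delta>R\}$.
\end{Thm}

Since $\alpha\geq1-2\epsilon$ and $\beta\geq\alpha/3$, this has the following consequence.

\begin{Cor}\label{COR}
If $F_{N,\epsilon}$ has a forward invariant set of positive Lebesgue measure on which $\Delta\leq M$, then
\[
1-2\epsilon\leq\frac{3\log M}{\log N}+\frac{51}{\sqrt{\log N}}.
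\]
\end{Cor}

The Corollary applies to the lifts to $\T^N$ of the invariant asymmetric unions of polytopes (InAsUP) of \cite{F20}. By \eqref{EQUIV}, an InAsUP on which the instantaneous order parameters are $O(1/N)$ requires $1-2\epsilon=O(1/\sqrt{\log N})$. Even a bound $N^{-1+o(1)}$ forces $\epsilon\to\frac12$.

To prove the Theorem, we show that a trapping domain contained in $\{\Delta\leq R\}$ which contains a cube must contain a cube twice as large. The difficulty is that every iteration may cut all $N$ sides of a cube in half, while the expansion $\lambda$ is arbitrarily close to 1. The usual growth arguments, such as the one in Appendix A, give no useful control of the dependence on $N$.

We therefore steer the cube away from the discontinuities. Small discrepancy implies that the units approximately follow the doubling map for about $\log N$ iterations. Displace them by a wave of spatial frequency $2^t$. Two units that are antipodal before time $t$ are moved by almost the same amount, so the earlier history is unchanged. Two units that are antipodal at time $t$ are moved in opposite directions. Each iteration thus comes with a fresh control parameter, which can be chosen so that few sides are cut. An exponential potential, as in the method of conditional expectations \cite{AS}, ensures that no side is cut too often. Altogether the sides lose a factor $Re^{O(\sqrt{\log N})}$ and gain a factor $N^\beta$.

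\subsection{Details of the construction}
\subsubsection{Parameters and reduction to a growth statement}
Since $\Delta\geq1$, we may assume that $R\geq1$. Let $\ell=\sqrt{\log N}\geq1$ and
\[
L=e^{17\ell},\qquad \kappa=\frac RN,\qquad T=\left\lceil\frac{\log_2N}{1+2\alpha}\right\rceil,\qquad a=e^{\ell},\qquad m=2\ell.
\]
We shall only use the following inequalities:
\begin{equation}
\lambda^T\geq RL,\qquad 2^T\kappa\leq\frac1{RL},\qquad a^m\geq eN,\qquad 10^4aT^28^m\leq L.
\label{PARAM}
\end{equation}
The first holds because $RL=N^\beta$. The second follows from $2^T\leq2N^{1/(1+2\alpha)}=2N/(RL)^2$, which also gives $T\leq\log_2N$. The third is clear. For the last one, $\log 10^4\leq9.3\ell$, $2\log T\leq2.3\ell$ and $m\log8\leq4.2\ell$.

\begin{Pro}\label{GROW}
Let $U$ be a trapping domain on which $\Delta\leq R$, and assume that $u+[-r,r]^N\subset U$ with $r>0$. Then $r\leq\kappa$, and $U$ contains a closed cube of half-side $2r$.
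\end{Pro}

\begin{proof}[Proof of Theorem \ref{MELT}]
Iterating Proposition \ref{GROW} shows that no trapping domain lies in $\{\Delta\leq R\}$. The set
\[
X=\{u:\ \Delta(F^tu)\leq R\ \text{for all}\ t\geq0\}
\]
is forward invariant and invariant under rotations. If it had positive measure, it would contain a trapping domain mod 0 by Lemma \ref{OPEN}, and $\Delta\leq R$ would hold on that domain by continuity. So $X$ is null, and so are its pre-images. Finally, an ACIM carried by $\{\Delta\leq R\}$ would be carried by $X$.
\end{proof}

The rest of this section proves Proposition \ref{GROW}. If $r>\kappa$, then the cube contains a configuration with no coordinate in the arc $(-\kappa,\kappa)$, whose discrepancy is at least $2R$. Hence $r\leq\kappa$.

\subsubsection{Waves and antipodal pairs}
For $y\in\T\setminus\{\frac12\}$, we have
\[
g(y)=\int_0^{1/2}\left(1_{(s,1/2)}(y)-1_{(-1/2,-s)}(y)\right)ds.
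\]
The two arcs have the same length. For $v\in U\setminus S$, it follows that $|\sum_jg(v_j-v_i)|\leq R$, and so $\|(Fv)_i-2v_i\|\leq\kappa$. Consequently, every point $v$ of a $t$-regular subset of the cube satisfies
\begin{equation}
\|(F^tv)_i-2^tu_i\|\leq2^tr+(2^t-1)\kappa\leq2^{t+1}\kappa.
\label{TRACK}
\end{equation}
Units $i$ and $j$ can therefore be antipodal in $F^tv$ only if $(i,j)$ belongs to
\[
E_t=\left\{(i,j):\ \|2^t(u_i-u_j)-\tfrac12\|\leq2^{t+2}\kappa\right\}.
\]
Let
\[
\sigma=\frac r{2T},\qquad \rho=\frac{\sigma}{200\,aRT},\qquad e_i^t=\big(\cos(2\pi2^tu_i),\,\sin(2\pi2^tu_i)\big)\in\R^2,
\]
and let $\B\subset\R^2$ be the closed disc of radius $\sigma$ centred at the origin. For $y\in[-\rho,\rho]^N$ and $\tau_0,\dots,\tau_{T-1}\in\B$, consider the configuration
\begin{equation}
v_i=u_i+y_i+\sum_{s=0}^{T-1}\tau_s\cdot e_i^s.
\label{FAMILY}
\end{equation}
It belongs to the cube because $\rho+T\sigma\leq r$.

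Let $t<T$ and $(i,j)\in E_t$. The vectors $e_i^t$ and $e_j^t$ are almost opposite:
\begin{equation}
2\geq|e_i^t-e_j^t|\geq2-2\pi2^{t+2}\kappa\geq1.
\label{OPPOS}
\end{equation}
For $s>t$, on the other hand, $\|2^s(u_i-u_j)\|\leq2^{s+2}\kappa$. Using \eqref{PARAM}, we see that the later waves have a negligible effect on this pair:
\begin{equation}
\Big|\sum_{s=t+1}^{T-1}\tau_s\cdot(e_i^s-e_j^s)\Big|\leq8\pi2^T\kappa\sigma\leq\frac{1600\pi aT}{L}\rho\leq\rho\,8^{-m}.
\label{LATER}
\end{equation}

\subsubsection{Separation of intervals}
The cuts that cannot be avoided are handled by the following statement. Its cost does not depend on the degrees in the graph.

\begin{Lem}\label{SEP}
To each vertex $i$ of a finite bipartite graph, attach an integer $k_i\geq0$ and a closed interval $J_i\subset\R$ of length $2\rho8^{-k_i}$. Let
\begin{equation}
k_i'=\left\{\begin{array}{ll}
k_i&\text{if $i$ is isolated,}\\
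1+\max\{k_j:\ j=i\ \text{or}\ j\sim i\}&\text{otherwise.}
\end{array}\right.
\label{LEVEL}
\end{equation}
There exist closed intervals $J_i'\subset J_i$ of length $2\rho8^{-k_i'}$ such that
\[
\text{\rm dist}(J_i',J_j')\geq\rho\,(8^{-k_i'}+8^{-k_j'})\quad\text{whenever}\ i\sim j.
\]
\end{Lem}
\begin{proof}
Let $h_i=\rho8^{-k_i}$ and $h_i'=\rho8^{-k_i'}$. Keep the intervals of the isolated vertices. For any other vertex $i$ in the first class of the bipartition, choose $p_i\in h_i\Z$ with $[p_i,p_i+h_i]\subset J_i$, and let $J_i'=p_i+[h_i',3h_i']$. For $j$ in the second class, choose $p_j\in h_j\Z$ with $[p_j-h_j,p_j]\subset J_j$, and let $J_j'=p_j-[h_j',3h_j']$.

Suppose that $i\sim j$, and let $h=\min(h_i,h_j)$ and $b=h_i'+h_j'$. Then $p_i-p_j\in h\Z$ and $b\leq h/4$. Hence $J_i'-J_j'\subset h\Z+[b,3b]$, and this set is at distance at least $b$ from 0.
\end{proof}

\subsubsection{The induction}
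We prove that the following holds for every $0\leq t\leq T$.

\begin{itemize}
\item[$(H_t)$] There are $\tau_0,\dots,\tau_{t-1}\in\B$, integers $k_i\geq0$ and closed intervals $I_i\subset[-\rho,\rho]$ of length $2\rho8^{-k_i}$ with two properties. First, the convex set $W_t$ described by \eqref{FAMILY}, when $y$ ranges over $\prod_iI_i$ and $\tau_t,\dots,\tau_{T-1}$ range over $\B$, is $t$-regular. Second,
\[
\sum_ia^{k_i}\leq N\left(1+\tfrac1T\right)^t.
\]
\end{itemize}
By \eqref{PARAM}, the last inequality implies $k_i\leq m$ for all $i$. The property $(H_0)$ holds with $k_i=0$.

Assume $(H_t)$ for some $t<T$. Let $y_i^\ast$ be the centre of $I_i$. Let $v^\ast\in W_t$ be given by $y=y^\ast$ and $\tau_t=\dots=\tau_{T-1}=0$, and let $x=F^tv^\ast$. By \eqref{AFFINE}, the configuration
\[
z_i(\tau)=x_i+\lambda^t\,\tau\cdot e_i^t
\]
belongs to $U$ for every $\tau\in\B$.

\medskip\noindent
{\sl Step 1: the amplitude is bounded.} We claim that
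\begin{equation}
\lambda^t\sigma<3\kappa.
\label{AMPLI}
\end{equation}
Otherwise $\tau=(0,3\kappa\lambda^{-t})$ belongs to $\B$, and $z_i(\tau)=x_i+3\kappa\sin(2\pi2^tu_i)$. By \eqref{TRACK} and \eqref{PARAM}, we have $\|2^tu_i-x_i\|\leq\frac1{24}$. The coordinates of $x$ within distance $\frac18$ of $\frac14$ are thus moved forward by an amount in $[\frac32\kappa,3\kappa]$. Those within distance $\frac18$ of $\frac34$ are moved backward by such an amount. No coordinate moves by more than $3\kappa\leq\frac18$. So all coordinates of $x$ in $[\frac14-\frac32\kappa,\frac34+\frac32\kappa]$ land in $[\frac14,\frac34]$. There are at least $\frac N2+2R$ of them, since $\Delta(x)\leq R$. This contradicts $\Delta(z(\tau))\leq R$.

\medskip\noindent
{\sl Step 2: choice of $\tau_t$.} Given $\tau\in\B$, define a graph on the units by
\[
i\sim j\quad\text{iff}\quad (i,j)\in E_t\ \text{and}\ \|z_i(\tau)-z_j(\tau)-\tfrac12\|\leq3\lambda^t\rho.
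\]
Let $\tau$ be uniformly distributed in $\B$ and fix $i$. By \eqref{AMPLI}, $i\sim j$ is only possible if
\[
\|x_i-x_j-\tfrac12\|\leq\lambda^t(2\sigma+3\rho)\leq9\kappa.
\]
Since $\Delta(x)\leq R$, this leaves at most $19R$ indices $j$. For each of them, $\lambda^t\tau\cdot(e_i^t-e_j^t)$ varies by less than $12\kappa$ over $\B$. So, by \eqref{OPPOS}, the event $i\sim j$ confines $\tau$ to a single strip of width at most $6\rho$. Its probability is at most $12\rho/(\pi\sigma)\leq4\rho/\sigma$. The degree of $i$ therefore satisfies
\[
\mathbb E\deg(i)\leq\frac{76R\rho}{\sigma}\leq\frac1{2aT}.
\]
Define $k_i'$ by \eqref{LEVEL}. Then $a^{k_i'}\leq a^{k_i}+a\sum_{j\sim i}(a^{k_i}+a^{k_j})$, and hence
\[
\mathbb E\sum_ia^{k_i'}\leq\sum_ia^{k_i}\big(1+2a\,\mathbb E\deg(i)\big)\leq N\left(1+\tfrac1T\right)^{t+1}.
\]
Fix $\tau_t\in\B$ for which $\sum_ia^{k_i'}$ does not exceed this bound, and write $z=z(\tau_t)$. In particular, $k_i'\leq m$ for all $i$.

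\medskip\noindent
{\sl Step 3: the graph is bipartite.} Choose $\zeta\in\T$ such that $\zeta$ and $\zeta+\frac12$ are at distance at least $\frac1{4N}$ from every $z_i$. Each unit satisfies either $z_i=\zeta+\xi_i$ or $z_i=\zeta+\frac12+\xi_i$, with $\xi_i\in[\frac1{4N},\frac12-\frac1{4N}]$. Two units of the same kind satisfy $\|z_i-z_j-\frac12\|\geq\frac1{2N}$. They are not adjacent, because \eqref{AMPLI} gives
\[
3\lambda^t\rho<\frac{9}{200\,aTN}<\frac1{2N}.
\]

\medskip\noindent
{\sl Step 4: the new intervals.} Apply Lemma \ref{SEP} to the intervals $J_i=\lambda^{-t}\xi_i-y_i^\ast+I_i$, and translate back to obtain intervals $I_i'\subset I_i$. Together with $\tau_t$, they define a set $W_{t+1}\subset W_t$. It remains to check that no two units $i,j$ are antipodal in $F^tv$ when $v\in W_{t+1}$.

We may assume that $(i,j)\in E_t$. By \eqref{AFFINE} and \eqref{LATER},
\[
(F^tv)_i-(F^tv)_j=z_i-z_j+\lambda^t\big((y_i-y_i^\ast)-(y_j-y_j^\ast)+\vartheta\big),\qquad|\vartheta|\leq\rho8^{-m}.
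\]
The last term has modulus at most $3\lambda^t\rho$, which settles the case $i\not\sim j$. If $i\sim j$, the two units are of different kinds. Then $(F^tv)_i-(F^tv)_j-\frac12$ is congruent mod 1 to
\[
\lambda^t\big((\lambda^{-t}\xi_i-y_i^\ast+y_i)-(\lambda^{-t}\xi_j-y_j^\ast+y_j)+\vartheta\big).
\]
This real number has modulus less than 1. It is not zero, since $\text{dist}(J_i',J_j')\geq2\rho8^{-m}>|\vartheta|$. This proves $(H_{t+1})$.

\medskip
Finally, $W_T$ is $T$-regular and contains a cube of half-side $\rho8^{-m}$. By \eqref{AFFINE} and \eqref{PARAM}, $U$ contains a closed cube of half-side
\[
\lambda^T\rho\,8^{-m}\geq\frac{RL\,r}{400\,aRT^28^m}\geq25r.
\]
Proposition \ref{GROW} is proved. \hfill$\Box$

\section{Ergodicity breaking for every number of units}
\subsection{The perturbed interaction}
Let $\phi$ be the odd function on $\T$ which equals $0$ on $(0,\frac1{10})$, $-1$ on $(\frac1{10},\frac3{10})$ and $+1$ on $(\frac3{10},\frac12)$. In this section, $F$ is the map \eqref{MAP} with
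\[
G=g+c\,\phi,\qquad 0<c\leq\frac1{400d}.
\]
The constant $c$ may be arbitrarily small. The interaction has the same sign as $g$, so it remains attractive. Its jumps are the odd multiples of $\frac1{10}$.

\begin{Thm}\label{TRANS}
Let $d\geq2$ and $N\geq2$.
\begin{itemize}
\item[(i)] If $1-\frac1d-\frac c{72}\leq\epsilon<1-\frac1d$, then $F$ has at least $2^N/N$ ergodic ACIM with pairwise disjoint supports. Each of these supports is disjoint from its image under the sign flip, and on it $\{u_i-u_j\}-\frac12\leq-\frac1{10}$ for a fixed set of at least $\frac29N^2$ pairs $(i,j)$.
\item[(ii)] If $d=2$, there exists $\epsilon_0(N)>0$ such that $F$ has a unique ACIM for $0\leq\epsilon\leq\epsilon_0(N)$.
\item[(iii)] If $d\geq11$, then $F$ has a unique ACIM for $0\leq\epsilon\leq1-\frac{10}d$.
\end{itemize}
\end{Thm}

The mechanism for (i) involves two groups of units at distance $\frac3{10}$. For two units, the jump of $\phi$ at this distance creates a small Lorenz-type trap, akin to those in \cite{F14,SB16} and to the localisation effect of \cite{BK97}. The point is that the trap holds for any number of units: each unit is pushed toward the median of the other group, shifted by that distance. Statement (ii) is of a familiar perturbative type \cite{KK92}, but we give a direct proof.

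\subsection{Proof of ergodicity breaking}
Let $\delta=\lambda-1\in(0,\frac{dc}{72}]$ and $\gamma=d\epsilon c$. We have $0.49\,dc\leq\gamma\leq\frac1{400}$. Brackets $\langle\cdot\rangle$ denote averages over the units. For $A\subset\{1,\dots,N\}$ with $p=\#A/N\in[\frac13,\frac23]$, let $K_A$ be the set of configurations
\[
u_i=\theta+\tfrac3{10}1_A(i)+\gamma x_i,\quad\text{where}\quad\theta\in\T,\quad\langle x\rangle=0,\quad\langle x^2\rangle\leq36,\quad\max_i|x_i|\leq18.
\]
This set is compact and has non-empty interior. We claim that $F(K_A\setminus S)\subset K_A$.

Since $\gamma|x_i-x_j|<\frac1{10}$, we have $\phi(u_j-u_i)=0$ when $i$ and $j$ belong to the same group ($A$ or its complement). Otherwise $\phi(u_j-u_i)=\text{sgn}(x_j-x_i)$. Moreover $g$ is linear on all the differences. So $Fu$ has the same form as $u$, with $x$ replaced by $x'=x-s+\eta$, where
\[
s_i=\frac1N\sum_{j\ \text{in the other group}}\text{sgn}(x_i-x_j),\qquad \eta_i=\delta x_i+\frac{3\delta}{10\gamma}\big(1_A(i)-p\big).
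\]
We have $\langle x'\rangle=0$ and $|\eta_i|\leq\frac1{72}(18dc+0.62)\leq\frac1{72}$. We also have $|s_i|\leq\frac23$ and $\langle s^2\rangle\leq p(1-p)\leq\frac14$.

\medskip\noindent
{\sl The quadratic bound.} Let $\mu$ be the mean of $|x_i-x_j|$ over $i\in A$ and $j\notin A$. By the triangle inequality, the mean of $|x_i-x_j|$ over all pairs is at most $2\mu$. Since $\langle x\rangle=0$, this gives $\langle|x|\rangle\leq2\mu$. Therefore
\[
\langle xs\rangle=p(1-p)\mu\geq\tfrac19\langle|x|\rangle\geq\tfrac1{162}\langle x^2\rangle,
\]
and
\[
\langle(x-s)^2\rangle\leq\tfrac{80}{81}\cdot36+\tfrac14<\left(6-\tfrac1{72}\right)^2.
\]
Hence $\langle x'^2\rangle\leq36$.

\medskip\noindent
{\sl The uniform bound.} If $x_i\leq17$, then $x_i'\leq17+\frac23+\frac1{72}<18$. Suppose that $x_i>17$. The proportion of units with $x_j>17$ is at most $\frac{36}{289}$, so $s_i\geq\frac13-\frac{72}{289}>\frac1{72}$ and $x_i'\leq x_i\leq18$. The lower bound is symmetric, and the claim is proved.

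\medskip
Almost every point of $K_A$ never meets $S$ and lies in the basin of an ergodic ACIM, which is then supported in $K_A$. On $K_A$, we have $\{u_i-u_j\}\in(\frac15,\frac25)$ if and only if $i\in A$ and $j\notin A$. So the sets $K_A$ are pairwise disjoint. The sign flip maps $K_A$ onto $K_{A^c}$. Finally, there are at least $\binom N{\lfloor N/2\rfloor}\geq2^N/N$ admissible sets $A$. This proves (i). \hfill$\Box$

\subsection{Proofs of uniqueness}
Since $F^t(u+d^{-t}\one)=F^tu$, the basin of an ergodic ACIM is preserved by a dense set of rotations, and hence by every rotation mod 0. By Lemma \ref{OPEN}, two distinct ergodic ACIM would yield two disjoint trapping domains. It therefore suffices to show that any two trapping domains intersect. Let $U$ be a trapping domain.

\begin{proof}[Proof of (iii)]
Here $\lambda\geq10$. For $n=5\cdot3^k$, let $\Lambda_n=\{x\in\T:\|nx\|<\frac14\}$. Its components are arcs of length $\frac1{2n}$, and every open arc of length $\frac3{2n}$ contains one of them. The set $\Lambda_n^N$ does not meet $S$, because $\|n(u_i-u_j)\|<\frac12$ on it whereas $\|nx\|=\frac12$ for $x\in\cal J$.

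For $k$ large, $U$ contains a component of $\Lambda_n^N$. By \eqref{AFFINE}, it then contains an open cube of side $\frac5n$. If $k\geq1$, this cube contains a component of $\Lambda_{n/3}^N$. We eventually reach $n=5$ and a cube of side 1. Hence $U$ has full measure.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $q=\binom N2$, $k=2(q+1)$ and $r_0=2^{-k}/100$, and assume that $\epsilon\leq r_0$. Consider an open cube in $U$ with centre $u$ and half-side $r\leq r_0$. Its points satisfy $\|(F^tv)_i-2^tu_i\|\leq3\cdot2^tr_0$. So the pair $\{i,j\}$ can meet a jump at time $t<k$ only if
\[
\|5\cdot2^t(u_i-u_j)-\tfrac12\|\leq30\cdot2^tr_0\leq0.15.
\]
This implies $\|5\cdot2^s(u_i-u_j)\|\leq0.15$ for $t<s<k$, so it happens for at most one $t<k$. At that time, the pair can meet at most one element of $\cal J$, since $12\cdot2^tr_0<\frac15$.

Given a hyperplane, any open cube contains an open cube of half the side which avoids it. Proceeding in chronological order, we obtain a $k$-regular cube after at most $q$ halvings. So $U$ contains a cube of half-side $\lambda^k2^{-q}r\geq2r$. By iteration, it contains a cube of half-side $r_0$.

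Now fix $z\in\T^N$ with $z_i-z_j$ irrational for $i\neq j$, and fix $n$ with $2^{-n}\leq r_0$. Every cube of half-side $r_0$ contains the open cube of half-side $r_0/2$ centred at some point of the finite set $Y=\{y:2^ny=z\}$. The orbits of these points under doubling avoid $S$. For small $\epsilon$, the map $F^n$ is therefore affine on a fixed neighbourhood of each $y\in Y$, and it converges there to multiplication by $2^n$ as $\epsilon\to0$. So for $\epsilon\leq\epsilon_0(N)$, every trapping domain contains $z$.
\end{proof}

\section{Discussion}
The two theorems separate two kinds of order in expanding mean-field systems. In Theorem \ref{TRANS}, every unit is held in place by a positive fraction of the population, and the invariant sets are insensitive to $N$. In an ordered state of $F_{N,\epsilon}$, each unit is held by the few units near its antipode. Coherent displacements then escape this restoring effect for about $\log N$ iterations, during which they are amplified by a power of $N$. Theorem \ref{MELT} shows that no invariant set of positive measure is thin enough to exclude this amplification. Together with Proposition \ref{EVEN}, it shows that the limits $N\to\infty$ and $\epsilon\to\frac12$ do not commute.

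Theorem \ref{MELT} is an asymptotic statement. Its constants make it vacuous at the sizes simulated in \cite{F20}, and it does not estimate the time needed to leave an ordered state. It does not conflict with those simulations, but it rules out their extrapolation to ordered invariant sets at fixed coupling for all $N$.

The main question left open is what happens after melting. We expect that for fixed $\epsilon<\frac12$ and large $N$, the excursions restore the symmetries and the ACIM of $F_{N,\epsilon}$ is unique. Our argument does not prove this, because it loses control of the trajectories once they have left $\{\Delta\leq R\}$. In particular, it does not exclude an asymmetric component which is ordered most of the time and survives its rare excursions. The optimal width of the coupling window in Corollary \ref{COR} is also unknown to us.

\appendix
\section{Proof of Lemma \ref{OPEN}}
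We compare the growth of boundaries with the expansion, as is customary for piecewise expanding maps, see for instance \cite{S00}.

In the coordinates $x_i=u_i-u_N$, $i<N$, the set $X$ is mod 0 the pre-image of a set $Y\subset\Omega=(-\frac12,\frac12)^{N-1}$ of positive measure. This set is forward invariant mod 0 under the induced map $\bar F$. Let $q=\binom N2$, and choose $k$ such that $\Lambda=\lambda^k>1+2q$. There is a finite collection $\cal H$ of hyperplanes $x_i=\text{const}$ or $x_i-x_j=\text{const}$ such that $\bar F^k$ is a homothety of ratio $\Lambda$ on each cell of $\Omega\setminus\bigcup\cal H$. These hyperplanes have at most $q$ directions. Let $\eta>0$ be a lower bound for the distance between parallel ones.

We write $|C|$ for the volume of a convex polytope and $|\partial C|$ for its boundary area. In a given direction, the area of the sections of $C$ is a unimodal function, by the Brunn--Minkowski inequality, and it is at most $\frac12|\partial C|$. Parallel sections at mutual distance at least $h$ thus have total area at most $|\partial C|+|C|/h$.

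Define partitions ${\cal P}_j$ of $\Omega$ mod 0 into convex polytopes, as follows. Let ${\cal P}_0=\{\Omega\}$. On each $C\in{\cal P}_j$, the map $\bar F^{jk}$ is a homothety of ratio $\Lambda^j$, and we obtain ${\cal P}_{j+1}$ by cutting $C$ along the pull-back of $\cal H$. The total boundary area $b_j$ of ${\cal P}_j$ satisfies
\[
b_{j+1}\leq(1+2q)b_j+\frac{2q}{\eta}\Lambda^j.
\]
Hence $b_j\leq b\Lambda^j$ for some constant $b$.

Let $s=|Y|/(2b)$. By convexity, the points within distance $s\Lambda^{-j}$ of the boundary of their element of ${\cal P}_j$ have total measure at most $|Y|/2$. So some Lebesgue density point $x$ of $Y$ lies outside this set for infinitely many $j$. For these $j$, the ball of radius $s\Lambda^{-j}$ centred at $x$ is mapped homothetically onto a ball of radius $s$ in $\Omega$. The proportion of $Y$ in these image balls tends to 1. Any limit of them is a ball contained in $Y$ mod 0.

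Let $U$ be the largest open subset of $\T^N$ contained in $X$ mod 0. We have shown that it is not empty, and it is invariant under rotations. Since $F$ is a local diffeomorphism outside $S$, the set $F(U\setminus S)$ is open and contained in $X$ mod 0. It is therefore contained in $U$. \hfill$\Box$

\section{Proof of Proposition \ref{EVEN}}
Let $\delta=1-2\epsilon$. Consider configurations $Nu_i=k_i+\delta z_i+\text{const}$, where $i\mapsto k_i$ is a bijection onto $\Z/N\Z$, $\sum_iz_i=0$ and $\delta\max_i|z_i|<\frac12$. They satisfy $\Delta<2$ by \eqref{OSC}. Pair each unit $i$ with the unit $i^\ast$ such that $k_{i^\ast}=k_i+\frac N2$, and let $s_i=\text{sgn}(z_i-z_{i^\ast})$. Outside $S$, we have $\sum_jg(u_j-u_i)=\frac12s_i-\delta z_i$. So $Fu$ is described by
\[
k_i'=2k_i+\tfrac12(1+s_i),\qquad z_i'=\lambda z_i-\tfrac12s_i.
\]
The map $k'$ is again a bijection, and the Euclidean norm satisfies
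\begin{equation}
|z'|^2=\lambda^2|z|^2-\lambda\sum_{\{i,i^\ast\}}|z_i-z_{i^\ast}|+\tfrac N4.
\label{ENERGY}
\end{equation}

The pairs formed during $N$ consecutive iterations make a connected graph on the units. Indeed, the set $C\subset\Z/N\Z$ of sites occupied by a connected component evolves by $C\mapsto2C+\{0,1\}$, so it fills $\Z/N\Z$ within $N$ iterations.

Let $Z=20N^4$ and $0<\delta\leq Z^{-2}$, and start with $|z|\leq Z$ on a trajectory that avoids $S$. Each coordinate moves by at most 1 per iteration while $|z|\leq2Z$. So $|z|$ changes by at most $N^{3/2}\leq Z/2$ during $N$ iterations. If initially $|z|\leq Z/2$, we end with $|z|\leq Z$. Otherwise, by connectedness, one of the pairs satisfies initially $|z_i-z_j|\geq|z|N^{-3/2}\geq10N^{5/2}$. By \eqref{ENERGY}, the total change of $|z|^2$ is then at most
\[
N\left(12+\tfrac N4\right)-\left(10N^{5/2}-2N\right)<0.
\]
In both cases $|z|\leq Z$ after $N$ iterations. Hence $|z|\leq2Z$, and $\Delta<2$, at all times. \hfill$\Box$

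\end{document}
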